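\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Calk}{Calk}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fred}{Fred}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
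\newcommand{\cT}{\mathcal{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\arr}{\longrightarrow}
\newcommand{\gp}{\mathrm{gp}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\title[Lifted bundles and the $K$-theory of arbitrary ring spectra]{Lifted bundles and the algebraic $K$-theory of arbitrary ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lind identified $K(R)^0(X)$ with a Grothendieck group of lifted bundles when the ring spectrum $R$ is connective and the CW complex $X$ is finite. We give such a description of $K(R)^n(X)$ for every ring spectrum, every CW complex and every integer $n$. The fibers of the bundles lie in Calkin categories, and the only relation in the Grothendieck group is direct sum. The main step is to show that after two applications of the Calkin construction, the Waldhausen $K$-theory of any stable $\infty$-category is computed by group completion. One application is not enough, and bundles of perfect modules do not suffice once either of Lind's hypotheses is dropped.
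\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The algebraic $K$-theory of a ring spectrum $R$ represents a cohomology theory, and one would like to know which geometric objects over a space $X$ give its classes. Lind \cite[Theorem 1.1]{Lind} answered this question in degree zero, for $R$ connective and $X$ a finite CW complex: $K(R)^0(X)$ is the Grothendieck group of lifted bundles of finite rank free $R$-modules. Here a \emph{lifted} bundle over $X$ is a bundle over the source of a map $Y \to X$ with acyclic homotopy fibers. The purpose of this paper is to remove all three restrictions, on the ring, on the space and on the degree.

To do so we must allow fibers of infinite rank. The Calkin category of a small idempotent complete stable $\infty$-category $\cC$ is
\[
\Calk_\kappa \cC = (\Ind(\cC)^\kappa/\cC)^\natural,
\]
where $\kappa$ is an uncountable regular cardinal and $\natural$ denotes idempotent completion. We omit the subscript when $\kappa = \omega_1$. For $\cC = \Perf R$, this is the category of $\kappa$-compact $R$-modules modulo perfect ones. Our main result is the following.

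\begin{theorem}\label{thm:main}
Let $R$ be a ring spectrum, let $K(R)$ be its nonconnective algebraic $K$-theory spectrum, and let $n \in \bZ$. For every CW complex $X$ there is a natural isomorphism
\[
K(R)^n(X) \cong \Gr[\text{lifted bundles over $X$ with fibers in $\cQ^n(R)$}],
\]
where the right side is the group completion of the monoid of equivalence classes of lifted bundles under direct sum.
\end{theorem}

\noindent For $n \geq 2$, the category $\cQ^n(R)$ is the $n$-fold Calkin category of $\Perf R$. For $n \leq 1$, it is the threefold Calkin category of sheaves of $R$-modules on $\bR^{3-n}$. One of the Calkin constructions is taken with a cardinal $\kappa$ larger than the number of cells of $X$. The precise definitions are in \S\ref{sec:lifted} and \S\ref{sec:main}. The groups in degrees $n \leq 1$ can also be described without sheaves, by bundles over $X \times S^{2-n}$, and finite rank bundles are included among the cocycles of degree zero (Remark \ref{rem:low}).

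Lifted bundles go back to Karoubi \cite{Kar} for discrete rings, and were used by Baas, Dundas and Rognes \cite{BDR} for $2$-vector bundles. Their arguments, like Lind's, rest on a description of $K$-theory by the plus construction. For a nonconnective ring spectrum $R$, the space $B\mathrm{GL}_\infty(R)^+$ only sees the connective cover of $R$, so a substitute is needed. Write $K^\oplus(\cA)$ for the connective spectrum obtained by group completing the space of objects of an additive $\infty$-category $\cA$ under direct sum.

\begin{theorem}\label{thm:plus}
For every small idempotent complete stable $\infty$-category $\cC$, the canonical map
\[
K^\oplus(\Calk \Calk_\kappa \cC) \arr \tau_{\geq 0} K(\Calk \Calk_\kappa \cC) \simeq \tau_{\geq 0}\Sigma^2 K(\cC)
\]
is an equivalence.
\end{theorem}

\noindent The reason is geometric. Over a finite complex, every cofiber sequence of bundles $E' \to E \to E''$ with fibers in a double Calkin category satisfies $E \oplus V \simeq E' \oplus E'' \oplus V$ for some bundle $V$ (Theorem \ref{thm:split}).

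When $R$ is connective, there are simpler cocycles in degrees zero and one. Let $F$ be the free $R$-module of countably infinite rank. A \emph{Fredholm pair} $(P,Q,\varphi)$ consists of two retracts $P$ and $Q$ of $F$ and an equivalence $\varphi \colon P \simeq Q$ in $\Calk \Perf R$.

\begin{theorem}\label{thm:fredholm}
Let $R$ be a connective ring spectrum. For every CW complex $X$ there is a natural isomorphism
\[
K(R)^0(X) \cong \Gr[\text{lifted bundles of Fredholm pairs over $X$}],
\]
under which the class of a lifted bundle $E$ of finitely generated projective modules corresponds to $(E,0,0)$. Similarly, $K(R)^1(X)$ is the Grothendieck group of lifted bundles whose fibers are retracts of $F$ in $\Calk \Perf R$.
\end{theorem}

Combining the two constructions, we may return to finite rank bundles at the price of changing the ring.

\begin{corollary}\label{cor:ring}
For every ring spectrum $R$ and every $n \in \bZ$, there is a connective ring spectrum $A$ such that $\tau_{\geq 0}K(A) \simeq \tau_{\geq 0}\Sigma^n K(R)$ and, naturally in all CW complexes $X$,
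\[
K(R)^n(X) \cong \Gr[\text{lifted, finitely generated projective $A$-bundles over $X$}].
\]
\end{corollary}

The next result shows that the change of fibers cannot be avoided. It also shows that $n \geq 2$ is exactly the range in which the $n$-fold Calkin category works for all ring spectra.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{itemize}
\item[(i)] For $n = 0$ and $n = 1$, the classes of lifted bundles with fibers in $\Calk_\kappa^n \Perf KU$ do not generate $K(KU)^n(S^{n+1})$.
\item[(ii)] If $R$ admits a ring map to $H\bR$, as do the sphere spectrum, $H\bZ$ and $ku$, then the classes of lifted bundles of perfect $R$-modules do not generate $K(R)^0(\bR P^\infty)$.
\end{itemize}
\end{theorem}

The closest work since \cite{Lind} is that of Efimov. For a finite CW complex $X$ and any $R$, he identifies $K(R)^X$ with the continuous $K$-theory of the category of all sheaves of $R$-modules on $X$ \cite[Corollary 0.4]{Ef1}; a variant for noncompact spaces is in \cite{Ef2}. Those sheaves need not be locally constant, and their $K$-theory is defined using cofiber sequences. The idea that the second Calkin category behaves better than the first is also due to Efimov, who computes maps of localizing motives by the $K$-theory of functors into it \cite[Theorem 0.4]{Ef2}. Our Lemma \ref{lem:interpolation} is a form of the property that he calls formal $\omega_1$-injectivity. We prove it directly, and use it to compare cofiber sequences with direct sums.

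Delooping $K$-theory by infinite matrices modulo finite ones is a classical idea of Karoubi and Wagoner \cite{Wag}. It is carried out for connective ring spectra in \cite[\S9]{BGT}, and \cite{BGW} gives a plus construction of this kind for Tate modules over a discrete ring. Theorem \ref{thm:fredholm} builds on this idea, and Fredholm pairs are modeled on Cuntz's picture of $KK$-theory \cite{Cuntz}.

\subsection*{Outline} In \S\ref{sec:lifted} we give a condition under which lifted bundles compute $K^\oplus$-cohomology over infinite complexes. The interpolation property of Calkin categories is proved in \S\ref{sec:calkin} and applied to cofiber sequences of bundles in \S\ref{sec:split}. Theorems \ref{thm:plus} and \ref{thm:main} are proved in \S\ref{sec:main}. Fredholm pairs are the subject of \S\ref{sec:fredholm}, and \S\ref{sec:sharp} contains the counterexamples.

\subsection*{Conventions} Categories are $\infty$-categories, and limits and colimits are homotopy limits and colimits. Ring spectra are associative. We write $\cC^\simeq$ for the space of objects of $\cC$, $\map$ for mapping spectra, and $y/x$ for the cofiber of a map $x \to y$. A sequence $\cC' \to \cC \to \cC''$ of small idempotent complete stable categories is \emph{exact} if the first functor is fully faithful and the second exhibits $\cC''$ as $(\cC/\cC')^\natural$.

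Nonconnective $K$-theory takes exact sequences to fiber sequences, and its connective cover is Waldhausen's $K$-theory \cite[\S\S7, 9]{BGT}. It vanishes on categories with countable sums by the Eilenberg swindle, so $K(\Calk_\kappa \cC) \simeq \Sigma K(\cC)$. We set $K(R) = K(\Perf R)$. Lind uses the $K$-theory of free modules, which for connective $R$ changes the space $\Omega^\infty K(R)$ only in its group of components.

\section{Lifted bundles and group completion}\label{sec:lifted}

Let $\cA$ be a small idempotent complete additive category. An \emph{$\cA$-bundle} over a space $Y$ is a functor $Y \to \cA$, or equivalently a map $Y \to \cA^\simeq$. For categories of $R$-modules, equivalence classes of these agree with equivalence classes of parametrized $R$-module spectra by \cite[Theorem 1.2]{Lind}. A map of spaces is \emph{acyclic} if all of its homotopy fibers have the integral homology of a point. Acyclic maps are closed under composition and pullback, and induce isomorphisms on all cohomology theories represented by spectra.

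\begin{definition}[{cf.\ \cite[\S6]{Lind}}]
A \emph{lifted $\cA$-bundle} $(E,Y)$ over $X$ is an acyclic map $p \colon Y \to X$ together with an $\cA$-bundle $E$ over $Y$. Equivalence of lifted bundles is the equivalence relation generated by declaring $(E,Y) \sim (E',Y')$ whenever there is a map $h \colon Y \to Y'$ over $X$ with $E \simeq h^*E'$. The sum of two lifted bundles is the direct sum of their pullbacks to $Y \times_X Y'$. We write $\Gr(X;\cA)$ for the group completion of the resulting monoid of equivalence classes.
\end{definition}

Let $M = \cA^\simeq$, and let $c \colon M \to M^{\gp} = \Omega^\infty K^\oplus(\cA)$ be its group completion. The formula $\cl(E,Y) = (p^*)^{-1}[c \circ E]$ defines a homomorphism
\[
\cl \colon \Gr(X;\cA) \arr K^\oplus(\cA)^0(X)
\]
that is natural in $X$ and $\cA$. In \cite{Lind}, the finiteness of $X$ is what allows a map into a mapping telescope to be compressed into a finite stage. We will instead map the whole telescope back to $M$.

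\begin{definition}
The category $\cA$ is \emph{$\kappa$-absorbing} if, given fewer than $\kappa$ objects of $\cA$, there is an object $U \simeq U \oplus U$ of which they are all retracts.
\end{definition}

\begin{proposition}\label{prop:lifted}
If $\cA$ is $\kappa$-absorbing and $X$ has fewer than $\kappa$ cells, then $\cl$ is an isomorphism.
\end{proposition}

\begin{proof}
Suppose first that every object of $\cA$ is a retract of a single object $U \simeq U \oplus U$. Form the $M$-space
\[
T = \colim\bigl(M \xrightarrow{\oplus U} M \xrightarrow{\oplus U} \cdots \bigr),
\]
and let $t \colon M \to T$ be the map from the initial stage. A map of $M$-spaces $T \to Z$ amounts to points $z_0, z_1, \dotsc$ of $Z$ and paths $z_i \simeq U \oplus z_{i+1}$. Since $U$ acts invertibly on $M^{\gp}$, a map of $M$-spaces $T \to M^{\gp}$ is determined up to homotopy by the component of $z_0$. Let $g \colon T \to M^{\gp}$ be the one with $z_0 = 0$, so that $gt \simeq c$. We use the group completion theorem in the form given in \cite{MS, RW}: because $M$ is homotopy commutative and every element of $\pi_0 M$ divides a multiple of $U$, the map $g$ is acyclic.

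The points $z_i = U$ and an equivalence $U \simeq U \oplus U$ define a map of $M$-spaces $r \colon T \to M$ with $rt \simeq (-) \oplus U$. The class of $U$ in $\pi_0 M^{\gp}$ is zero, so $cr \simeq g$.

Given $f \colon X \to M^{\gp}$, put $Y_f = X \times_{M^{\gp}} T$ and let $E_f$ be the composite of the projection to $T$ with $r$. Then $(E_f,Y_f)$ is a lifted bundle of class $[f]$. Hence $\cl$ is surjective.

Let $(E,Y)$ be any lifted bundle of class $[f]$. A homotopy $gtE \simeq cE \simeq fp$ determines a map $h \colon Y \to Y_f$ over $X$ with $h^*E_f \simeq rtE \simeq E \oplus U$. Thus
\[
(E,Y) \oplus (U,X) \sim (E_f,Y_f),
\]
where $(U,X)$ is the constant bundle. It follows that two lifted bundles with the same class are equal in $\Gr(X;\cA)$. Hence $\cl$ is injective.

In general, for $U \simeq U \oplus U$ let $\cA_U \subset \cA$ be the full subcategory of retracts of $U$. These subcategories form a $\kappa$-directed poset with union $\cA$, so it suffices to see that both sides of $\cl$ commute with this union. On the left, acyclic maps are bijective on components, so a lifted bundle, or a finite chain of equivalences, involves fewer than $\kappa$ equivalence classes of fibers. On the right, group completion commutes with filtered colimits and $X$ is a $\kappa$-compact space.
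\end{proof}

\section{Calkin categories}\label{sec:calkin}

In this section we isolate the property of the first Calkin category that makes the second one well behaved.

\begin{definition}
A \emph{corona} is a category of the form $\cB = (\cH/\cN)^\natural$, where $\cH$ is a small stable category with countable colimits and $\cN \subset \cH$ is a thick subcategory.
\end{definition}

Every $\Calk_\kappa \cC$ is a corona. We write $q$ for quotient functors, and we use the following standard facts about Verdier quotients and ind-objects.
\begin{itemize}
\item[(F1)] Every map $x \to q(w)$ in $\cH/\cN$ is equivalent, as an object over $q(w)$, to the image of a map with target $w$. The dual statement holds as well. This is the calculus of fractions.
\item[(F2)] If $x \in (\cH/\cN)^\natural$, then $x \oplus \Sigma x \in \cH/\cN$. Indeed, if $x$ is the image of an idempotent $e$, then $x \oplus \Sigma x$ is the cofiber of $1-e$.
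\item[(F3)] Every $\omega_1$-compact object of $\Ind \cB$ is a retract of the colimit of a sequence of objects of $\cB$.
\end{itemize}

\begin{lemma}\label{lem:diagrams}
Let $P$ be a finite poset and $\cB$ a small idempotent complete stable category.
\begin{itemize}
\item[(i)] $\Fun(P,\Ind \cB) \simeq \Ind \Fun(P,\cB)$, and a diagram is compact, or $\omega_1$-compact, if and only if all of its values are.
\item[(ii)] $\Fun(P,\Calk \cB) \simeq \Calk \Fun(P,\cB)$.
\item[(iii)] If $\cB$ is a corona, then so is $\Fun(P,\cB)$.
\end{itemize}
\end{lemma}

\begin{proof}
Evaluation at $x \in P$ has a left adjoint $x_!$ and a right adjoint $x_*$. The diagram $x_!b$ has value $b$ on $\{y \geq x\}$, the diagram $x_*b$ has value $b$ on $\{y \leq x\}$, and both vanish elsewhere. Since $x_*$ preserves colimits, evaluation preserves compact and $\omega_1$-compact objects. The converse holds because mapping spectra of diagrams are finite limits of mapping spectra of their values. The diagrams $x_!b$ with $b \in \cB$ generate, which proves (i).

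A sequence is exact if and only if, on ind-completions, the second functor has a fully faithful right adjoint and the first is the inclusion of its kernel \cite[\S5]{BGT}. By (i), this condition is preserved by $\Fun(P,-)$. Claims (ii) and (iii) follow.
\end{proof}

The next lemma should be compared with the formal $\omega_1$-injectivity of Calkin categories proved in \cite{Ef2}.

\begin{lemma}\label{lem:interpolation}
Let $\cB$ be a corona. Let $a \in \Ind \cB$ be $\omega_1$-compact, and let $b$ be the limit in $\Ind \cB$ of a tower $\cdots \to b_1 \to b_0$ of objects of $\cB$. Then every map $a \to b$ factors through an object of $\cB$.
\end{lemma}

\begin{proof}
The conclusion passes to retracts of maps, so by (F3) we may assume that $a = \colim a_i$ for a sequence $a_i$ in $\cB$. A map $a \to b$ is then the same thing as a diagram
\[
d \colon J = \bN \star \bN^{\mathrm{op}} \arr \cB, \qquad a_0 \to a_1 \to \cdots \to b_1 \to b_0,
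\]
extending the given sequence and tower. Replacing $d$ by $d \oplus \Sigma d$, we may assume by (F2) that $d$ takes values in $\cH/\cN$.

We claim that $d$ lifts to $\cH$. Write $J$ as a union of finite linear orders $J_0 \subset J_1 \subset \cdots$, where $J_0$ consists of the two endpoints and $J_{k+1}$ has one more element than $J_k$. The restriction of $d$ to $J_0$ lifts by (F1). The new element of $J_{k+1}$ lies between two consecutive elements of $J_k$, so $J_{k+1}$ is the pushout of categories $J_k \amalg_{\Delta^{\{0,2\}}} \Delta^2$. To extend a lift from $J_k$ to $J_{k+1}$, we must therefore show that, given a map $x \to z$ in $\cH$, every factorization of its image in $\cH/\cN$ lifts to a factorization in $\cH$. In any stable category, the assignment
\[
(x \to y \to z) \longmapsto (y/x \to z/x)
\]
is an equivalence from factorizations of $x \to z$ to objects over $z/x$. Its inverse is pullback along $z \to z/x$, and it commutes with exact functors. So the required lift exists by (F1). The compatible lifts on the $J_k$ assemble to a lift $\widetilde d \colon J \to \cH$.

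Let $h \in \cH$ be the colimit of $\widetilde d|_{\bN}$. Left Kan extension extends $\widetilde d$ to $\bN \star \Delta^0 \star \bN^{\mathrm{op}}$, with value $h$ at the new vertex. Applying $q$ gives the factorization $a \to q(h) \to b$.
\end{proof}

\begin{lemma}\label{lem:absorbing}
The category $\Calk \Calk_\kappa \cC$ is $\kappa$-absorbing.
\end{lemma}

\begin{proof}
Put $\cH = \Ind(\cC)^\kappa$ and $\cB = \Calk_\kappa \cC$, and consider the exact functor
\[
\pi \colon \Fun(\bN,\cH) \arr \Fun(\bN,\cB) \xrightarrow{\colim} \Ind(\cB)^{\omega_1} \arr \Calk \cB.
\]
By (F1), a sequence in $\cH/\cC$ lifts to $\cH$ one arrow at a time. Together with (F2) and (F3), this shows that every object of $\Calk \cB$ is a retract of some $\pi(H)$. Given fewer than $\kappa$ objects $H_i$, the sum $H = \bigoplus_i \bigoplus_{\bN} H_i$ exists in $\Fun(\bN,\cH)$. The object $U = \pi(H)$ satisfies $U \simeq U \oplus U$ and has each $\pi(H_i)$ as a retract.
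\end{proof}

\section{Cofiber sequences of Calkin bundles}\label{sec:split}

Throughout this section, $\cB$ is a corona, $\cD = \Calk \cB$, and $Y$ is a finite CW complex. We will show that the middle term of a cofiber sequence of $\cD$-bundles over $Y$ is stably the sum of the outer terms.

Choose a finite poset $P$ with $|P| \simeq Y$. Bundles over $Y$ form the full subcategory of those $P$-diagrams that take all arrows to equivalences. Put $\cE = \Fun(P,\Ind \cB)$. By Lemma \ref{lem:diagrams}, we have
\begin{equation}\label{eq:quotient}
\Fun(P,\cD) \simeq (\cE^{\omega_1}/\cE^\omega)^\natural.
\end{equation}
The failure of a diagram to be a bundle is measured by the functor
\[
\sigma \colon \cE \arr \prod_{x<y} \Ind \cB, \qquad \sigma E = (E_y/E_x)_{x<y}.
\]

\begin{definition}
A diagram $E \in \cE$ is \emph{flat} if $\sigma E = 0$. It is \emph{almost flat} if $E$ is $\omega_1$-compact and $\sigma E$ is compact.
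\end{definition}

Thus an $\omega_1$-compact diagram $E$ is almost flat exactly when $qE$ is a $\cD$-bundle over $Y$. The flat diagrams and the almost flat diagrams each form a stable subcategory of $\cE$.

\begin{lemma}\label{lem:key}
For every almost flat $E$, there is a map $j \colon E \to E^+$ of almost flat diagrams that has flat fiber and factors through a compact diagram.
\end{lemma}

\begin{proof}
The functor $\sigma$ preserves limits and compact objects. It has a right adjoint
\[
\rho\bigl((b_{xy})_{x<y}\bigr) = \bigoplus_{x<y} \fib(y_* b_{xy} \to x_* b_{xy}),
\]
which also preserves compact objects. Using the unit of this adjunction, define a tower over $E$ by
\[
L_0 = E, \qquad L_{m+1} = \fib(L_m \to \rho\sigma L_m).
\]
By induction, $\sigma L_m$ and $E/L_m$ are compact. The map $\sigma L_m \to \sigma\rho\sigma L_m$ has a retraction by the triangle identity, so $\sigma L_{m+1} \to \sigma L_m$ is null. Therefore $L = \lim L_m$ is flat. Moreover $E/L \simeq \lim E/L_m$ is the limit of a tower of compact diagrams. Lemma \ref{lem:interpolation}, applied to the corona $\Fun(P,\cB)$, factors the quotient map as
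\[
E \overset{u}{\arr} C \overset{v}{\arr} E/L
\]
with $C$ compact.

It remains to replace $L$ by an $\omega_1$-compact diagram. The category $\Fun(Y,\Ind \cB)$ of flat diagrams is closed under colimits in $\cE$. It is compactly generated by the diagrams $y \mapsto \Map_Y(x,y)_+ \otimes b$ for $x \in Y$ and $b \in \cB$. These are $\omega_1$-compact in $\cE$, because the path spaces of a finite complex have the homotopy type of countable complexes. Consequently $L$ is an $\omega_1$-filtered colimit of flat diagrams $L^\alpha$ that are $\omega_1$-compact in $\cE$, and $E/L \simeq \colim E/L^\alpha$.

The map $v$ lifts to $v^\alpha \colon C \to E/L^\alpha$ for some $\alpha$. The composite $v^\alpha u$ and the quotient map $E \to E/L^\alpha$ become homotopic in the colimit. Since $E$ is $\omega_1$-compact, they are homotopic after increasing $\alpha$. Take $E^+ = E/L^\alpha$.
\end{proof}

\begin{theorem}\label{thm:split}
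For every cofiber sequence $A' \to A \to A''$ of $\cD$-bundles over $Y$, there is a $\cD$-bundle $V$ over $Y$ such that $A \oplus V \simeq A' \oplus A'' \oplus V$.
\end{theorem}

\begin{proof}
Let $G$ be the group completion of the monoid of equivalence classes of $\cD$-bundles over $Y$ under direct sum. We must show that $[A] = [A'] + [A'']$ in $G$. For an almost flat diagram $E$, we abbreviate $[qE]$ to $[E]$.

\emph{Step 1.} If $L$ is flat and $\omega_1$-compact, then $[L] = 0$. Indeed, $L' = \bigoplus_{\bN} L$ is again flat and $\omega_1$-compact, and $L \oplus L' \simeq L'$.

\emph{Step 2.} If a map $j \colon E \to E^+$ of almost flat diagrams has flat fiber and factors through a compact diagram, then $[E] = -[\Sigma^{-1}E^+]$. Indeed, $q(j)$ is null, so $q(\fib j) \simeq qE \oplus \Sigma^{-1}qE^+$, and Step 1 applies to $\fib j$.

\emph{Step 3.} If a map $E_1 \to E_2$ of almost flat diagrams has flat fiber, then $[E_1] = [E_2]$. To see this, choose $E_2 \to E_2^+$ as in Lemma \ref{lem:key}. Step 2 applies both to this map and to the composite $E_1 \to E_2^+$, so both classes equal $-[\Sigma^{-1}E_2^+]$.

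\emph{Step 4.} If $E_1 \to E_2 \to E_3$ is a cofiber sequence of almost flat diagrams, then $[E_2] = [E_1] + [E_3]$. Choose $j \colon E_1 \to E_1^+$ as in Lemma \ref{lem:key} and form the pushout $W = E_1^+ \amalg_{E_1} E_2$. The maps $j$ and $E_2 \to W$ have the same flat fiber, so $[E_1] = [E_1^+]$ and $[E_2] = [W]$ by Step 3. The connecting map of the cofiber sequence $E_1^+ \to W \to E_3$ factors through $\Sigma j$, and so is annihilated by $q$. Hence $qW \simeq qE_1^+ \oplus qE_3$, which proves the claim.

Now add split cofiber sequences to the given one to obtain
\[
A' \oplus \Sigma A' \arr A \oplus \Sigma A' \oplus \Sigma A'' \arr A'' \oplus \Sigma A''.
\]
By \eqref{eq:quotient} and (F2), the outer terms lie in $\cE^{\omega_1}/\cE^\omega$, and therefore so does the middle term. By (F1), this sequence is the image of a cofiber sequence in $\cE^{\omega_1}$, whose terms are necessarily almost flat. Apply Step 4 and cancel $[\Sigma A'] + [\Sigma A'']$.
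\end{proof}

\section{Calkin bundles and algebraic $K$-theory}\label{sec:main}

We now deduce Theorems \ref{thm:plus} and \ref{thm:main}. Recall that the $K$-theory space of an idempotent complete stable category $\cD$ is $\Omega|(S_\bullet \cD)^\simeq|$, where $S_m\cD$ is equivalent to the category of diagrams $x_1 \to \cdots \to x_m$ in $\cD$. The canonical map $K^\oplus(\cD) \to K(\cD)$ is induced by the inclusion of the $1$-skeleton. The Segal maps of $S_\bullet\cD$ are the functors
\[
\gr \colon S_m\cD \arr \cD^m, \qquad x \longmapsto (x_1, x_2/x_1, \dots, x_m/x_{m-1}).
\]

\begin{proposition}\label{prop:additivity}
If $\cB$ is a corona and $\cD = \Calk \cB$, then $\gr$ induces an equivalence $K^\oplus(S_m\cD) \simeq K^\oplus(\cD)^m$.
\end{proposition}

\begin{proof}
The functor $\gr$ has the section $s(y_1,\dots,y_m) = (y_1 \to y_1 \oplus y_2 \to \cdots)$. It suffices to show that $e = s \circ \gr$ induces a self-equivalence of $M^{\gp}$, where $M = (S_m\cD)^\simeq$.

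The identity functor of $S_m\cD$ has a finite filtration by the functors $x \mapsto (x_{\min(i,k)})_k$, for $0 \leq i \leq m$ and with $x_0 = 0$. The sum of the successive quotients is $e$. By Lemma \ref{lem:diagrams}, $S_m\cD$ is again the Calkin category of a corona. Theorem \ref{thm:split} therefore shows that, for every map $E \colon Y \to M$ from a finite complex, there is a bundle $V$ with $E \oplus V \simeq eE \oplus V$. In particular, the maps $cE$ and $ceE$ from $Y$ to $M^{\gp}$ are homotopic.

Every homology class of $M$ is carried by a finite complex, so $e$ acts as the identity on the image of $H_*(M;\bZ)$ in $H_*(M^{\gp};\bZ)$. By the group completion theorem \cite{MS}, the latter ring is $H_*(M;\bZ)[(\pi_0M)^{-1}]$. Since $e$ acts by a ring homomorphism, it acts as the identity on the whole ring. A homology equivalence between infinite loop spaces is an equivalence.
\end{proof}

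\begin{proof}[Proof of Theorem \ref{thm:plus}]
Let $\cD = \Calk\Calk_\kappa\cC$. By Proposition \ref{prop:additivity}, the simplicial spectrum $K^\oplus(S_\bullet\cD)$ satisfies the Segal condition, and it vanishes in degree zero. It is thus the bar construction on $K^\oplus(\cD)$, and the inclusion of the $1$-skeleton is an equivalence
\[
\Sigma K^\oplus(\cD) \simeq |K^\oplus(S_\bullet\cD)|.
\]
Group completion commutes with geometric realization, so the infinite loop space of the right side is the group completion of the $E_\infty$-space $|(S_\bullet\cD)^\simeq|$. That space is connected, hence already group complete. Taking loops gives the result.
\end{proof}

To define the fibers in low degrees, we use one result of Efimov. He attaches to each dualizable presentable stable category $\mathcal X$, functorially, a small idempotent complete stable category $\Calk^{\mathrm{cont}}\mathcal X$, its continuous Calkin category. Setting $K^{\mathrm{cont}}(\mathcal X) = \Omega K(\Calk^{\mathrm{cont}}\mathcal X)$, he proves that there is a natural equivalence \cite[Corollary 0.3]{Ef1}
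\[
K^{\mathrm{cont}}(\Shv(\bR^k;\Ind\cC)) \simeq \Omega^k K(\cC).
\]

\begin{definition}\label{def:Q}
Let $\cC$ be a small idempotent complete stable category. Put
\[
\cQ^n(\cC) = \Calk\Calk_\kappa \cC_n, \qquad
\cC_n = \begin{cases}
\Calk^{n-2}\cC & n \geq 2, \\
\Calk^{\mathrm{cont}}\Shv(\bR^{3-n};\Ind\cC) & n \leq 1,
\end{cases}
\]
and $\cQ^n(R) = \cQ^n(\Perf R)$. In both cases $K(\cC_n) \simeq \Sigma^{n-2}K(\cC)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa$ be any uncountable regular cardinal greater than the number of cells of $X$. Proposition \ref{prop:lifted}, Lemma \ref{lem:absorbing} and Theorem \ref{thm:plus} give isomorphisms
\[
\Gr(X;\cQ^n(\cC)) \cong [X,\Omega^\infty K^\oplus(\cQ^n(\cC))] \cong [X,\Omega^\infty\Sigma^2K(\cC_n)] \cong K(\cC)^n(X),
\]
natural in $X$ and $\cC$. Take $\cC = \Perf R$.
\end{proof}

\begin{remark}\label{rem:low}
For $n \leq 1$, the case of degree two and the suspension isomorphism give a second description, which does not depend on \cite{Ef1}:
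\[
K(R)^n(X) \cong \ker\bigl(\Gr(X \times S^{2-n};\cQ^2(R)) \arr \Gr(X;\cQ^2(R))\bigr).
\]

To compare with finite rank bundles, let $\mathrm{Sp}^\omega$ be the category of finite spectra and choose an object of $\cQ^0(\mathrm{Sp}^\omega)$ whose class is $1 \in K_0(\mathrm{Sp}^\omega)$. The functor $\cC \mapsto \cC^\simeq$ is corepresented by $\mathrm{Sp}^\omega$, so this object defines a natural map $\cC^\simeq \to \cQ^0(\cC)^\simeq$. By the Yoneda lemma, its composite with the map to $\Omega^\infty K(\cQ^0(\cC)) \simeq \Omega^\infty K(\cC)$ is the canonical one. Thus a lifted bundle of perfect $R$-modules determines a lifted $\cQ^0(R)$-bundle with the same lift and the same class.
\end{remark}

\section{Bundles of Fredholm pairs}\label{sec:fredholm}

In order to prove Theorem \ref{thm:fredholm} and Corollary \ref{cor:ring} together, we work with a small idempotent complete additive category $\cA$ in place of a connective ring spectrum. An $\cA$-module is a functor from $\cA^{\mathrm{op}}$ to spectra that preserves finite products. The objects of $\cA$ define compact generators of the category of $\cA$-modules, and the mapping spectra between them are connective. If $\cC$ is the category of compact $\cA$-modules, then
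\begin{equation}\label{eq:connective}
K^\oplus(\cA) \simeq \tau_{\geq 0}K(\cC).
\end{equation}
When $\cA$ is the category of finitely generated projective modules over a connective ring spectrum $R$, we have $\cC = \Perf R$, and \eqref{eq:connective} is the comparison of the plus construction with Waldhausen $K$-theory \cite[\S VI.7]{EKMM}. The general case follows by taking filtered colimits.

\begin{construction}
Choose a set $S$ of objects that generates $\cA$ under finite sums and retracts; for a ring spectrum $R$ take $S = \{R\}$. Form the module $F = \bigoplus_{a \in S}\bigoplus_{\bN} a$, and let $\cF \supset \cC$ be the thick subcategory that it generates. The objects of
\[
\cP = \cF \times_{\cF/\cC} \cF
\]
are triples $(P,Q,\varphi)$ with $\varphi \colon qP \simeq qQ$. Let $\Fred(\cA) \subset \cP$ be the full subcategory on which $P$ and $Q$ are retracts of $F$. Put $U = (F,F,\id)$ and $A = \End(U)$. We regard $\cC$ as a full subcategory of $\cP$ by $x \mapsto (x,0,0)$.
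\end{construction}

\begin{proposition}\label{prop:fredholm}
The ring spectrum $A$ is connective, $\cP \simeq \Perf A$, and $\Fred(\cA)$ corresponds to the finitely generated projective $A$-modules. The inclusion of $\cC$ induces an equivalence $K(\cC) \simeq K(A)$.
\end{proposition}

\begin{proof}
By the formula for mapping spectra in a Verdier quotient \cite[Theorem I.3.3]{NS}, the fiber of $\map(P,P') \to \map(qP,qP')$ is
\[
I(P,P') = \colim_{x \in \cC_{/P'}} \map(P,x).
\]
For objects $T = (P,Q,\varphi)$ and $T' = (P',Q',\varphi')$ of $\cP$, we therefore have a fiber sequence
\begin{equation}\label{eq:pairs}
I(P,P') \arr \map(T,T') \arr \map(Q,Q').
\end{equation}
For $x \in \cC$, we have $\map(x,T') \simeq \map(x,P')$ and $\map(T,x) \simeq \map(P,x)$. The same formula thus identifies $I(P,P')$ with the fiber of the map from $\map(T,T')$ to the mapping spectrum in $\cP/\cC$. It follows that the second projection $\cP/\cC \to \cF$ is fully faithful. It is essentially surjective because of the diagonal. The exact functor $\bigoplus_{\bN}$ takes $F$ to $F$ and so preserves $\cF$. Hence $K(\cF) = 0$ and $K(\cC) \simeq K(\cP)$.

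Each $a \in S$ is a retract of $U$, and the image of $U$ generates $\cP/\cC$. Therefore $U$ generates $\cP$ as a thick subcategory, and $\cP \simeq \Perf A$ by \cite[Theorem 7.1.2.1]{HA}.

The spectrum $\map(F,F)$ is a product of sums of connective spectra. The spectrum $I(F,F)$ may be computed using the finite subsums of $F$, so it is a sum of products of connective spectra. Both are connective. By \eqref{eq:pairs}, all mapping spectra between objects of $\Fred(\cA)$ are connective. In particular $A$ is connective, and an object of $\Fred(\cA)$ corresponds to a perfect $A$-module $N$ such that $N$ and its dual $N^\vee$ are connective.

Choose a map $A^k \to N$ that is surjective on $\pi_0$, and let $N'$ be its fiber. Then $\map(N,N') \simeq N' \otimes_A N^\vee$ is connective, so the connecting map $N \to \Sigma N'$ is null and $N$ is a retract of $A^k$. Conversely, every retract of $U^k \simeq U$ lies in $\Fred(\cA)$.
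\end{proof}

Every object of $\Fred(\cA)$ is thus a retract of $U \simeq U \oplus U$, so $\Fred(\cA)$ is $\kappa$-absorbing for all $\kappa$. Propositions \ref{prop:lifted} and \ref{prop:fredholm}, together with \eqref{eq:connective} for both $A$ and $\cA$, give
\begin{equation}\label{eq:fred}
\Gr(X;\Fred(\cA)) \cong K(A)^0(X) \cong K^\oplus(\cA)^0(X)
\end{equation}
for every CW complex $X$.

\begin{proof}[Proof of Theorem \ref{thm:fredholm}]
The statement in degree zero is \eqref{eq:fred} for the category of finitely generated projective $R$-modules. The claim about $(E,0,0)$ holds because the equivalence $K(R) \simeq K(A)$ is induced by $x \mapsto (x,0,0)$.

For degree one, let $B$ be the endomorphism ring spectrum of $F$ in $\Calk\Perf R$. It is the cofiber of $I(F,F) \to \map(F,F)$, so it is connective. We have $\Perf B \simeq (\cF/\cC)^\natural$, and hence $K(B) \simeq \Sigma K(R)$. The retracts of $qF \simeq qF \oplus qF$ are the finitely generated projective $B$-modules. Now apply Proposition \ref{prop:lifted} and \eqref{eq:connective}.
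\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ring}]
Let $\cA$ be the underlying additive category of $\cQ^n(R)$, formed with $\kappa = \omega_1$. Then
\[
\tau_{\geq 0}K(A) \simeq K^\oplus(\cA) \simeq \tau_{\geq 0}\Sigma^nK(R)
\]
by Proposition \ref{prop:fredholm}, \eqref{eq:connective} and Theorem \ref{thm:plus}. The description by bundles is \eqref{eq:fred}.
\end{proof}

\begin{remark}
The ring spectrum $A$ depends on the set $S$, and we do not claim that it is functorial in $R$. The proof applies with any small idempotent complete stable category in place of $\Perf R$. Ramzi, Sosnilo and Winges show that every spectrum is the $K$-theory of such a category \cite{RSW}. It follows that every connective spectrum is the connective $K$-theory of a connective ring spectrum.
\end{remark}

\section{Classes that require larger fibers}\label{sec:sharp}

We finish with the proof of Theorem \ref{thm:sharp}. The first part uses the boundary map of the localization sequence for $ku \to KU$, which was studied by Blumberg and Mandell \cite{BM}. We do not need their identification of its fiber term.

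Let $\ell$ and $L$ be the rationalizations of $ku$ and $KU$, so that $\pi_*\ell = \bQ[u]$ and $\pi_*L = \bQ[u^{\pm1}]$ with $|u| = 2$. There is an exact sequence $\cT \to \Perf\ell \to \Perf L$, where $\cT$ is the thick subcategory generated by $\ell/u \simeq H\bQ$. The objects of $\cT$ are perfect as $H\bQ$-modules. The boundary map, the forgetful functor and the Euler characteristic therefore define a map of spectra
\[
\theta \colon K(L) \arr \Sigma K(\cT) \arr \Sigma K(\bQ) \arr \Sigma H\bQ
\]
whose restriction to $K(\ell)$ is null. A bundle $E$ over $Y$ with fibers in $\Calk_\kappa^n\Perf L$ has a class in $K(L)^n(Y)$, and so a characteristic class $\theta(E) \in H^{n+1}(Y;\bQ)$.

\begin{lemma}\label{lem:theta}
If $n = 0$ or $n = 1$, then $\theta(E) = 0$ for every such bundle.
\end{lemma}

\begin{proof}
We may assume that $Y$ is connected. Every $L$-module is a sum of copies of $L$ and $\Sigma L$. The fiber of $E$ is thus a retract of $V \oplus \Sigma V$, where $V = \bigoplus_\lambda L$ with $\lambda$ finite if $n = 0$ and $\lambda < \kappa$ if $n = 1$. Adding a constant bundle does not change $\theta(E)$. So it suffices to treat the universal bundle over $BG$, where $G = \Aut(V \oplus \Sigma V)$. Here automorphisms and endomorphisms are taken in $\Calk_\kappa^n\Perf L$.

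We have $\pi_*\End(V) = W[u^{\pm1}]$, where $W$ is the endomorphism ring of the vector space $\bigoplus_\lambda\bQ$, taken modulo maps of finite rank if $n = 1$. The same computation for $\bigoplus_\lambda\ell$ gives $W[u]$. The two objects therefore have the same space of automorphisms. If $G' = \Aut(V) \times \Aut(\Sigma V)$, it follows that the universal bundle over $BG'$ is induced from $\ell$, and its characteristic class vanishes.

It remains to show that $H^i(BG;\bQ) \to H^i(BG';\bQ)$ is injective for $i \leq 2$. The groups $G$ and $G'$ have the same group of components $\Gamma = W^\times \times W^\times$. The group $\pi_2BG = \pi_1\End(V \oplus \Sigma V)$ consists of off-diagonal matrices, so $(1,-1) \in \Gamma$ acts on it by $-1$. Hence $\mathrm{Hom}(\pi_2BG,\bQ)^\Gamma = 0$, while $\pi_2BG' = 0$. By the Serre spectral sequence, both $BG \to B\Gamma$ and $BG' \to B\Gamma$ induce isomorphisms on $H^i(-;\bQ)$ for $i \leq 2$.
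\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) The module $ku/u$ lies in the kernel of $\Perf ku \to \Perf KU$, and its class in $K_0(ku)$ is $[ku] - [\Sigma^2ku] = 0$. Its class in $K_0$ of the kernel is thus the boundary of an element $z \in K_1(KU)$. By naturality of the boundary map, $\theta$ sends the image of $z$ in $K_1(L)$ to the Euler characteristic of $\ell/u$, which is $1$.

Regard $z$ as a class in $K(KU)^n(S^{n+1})$. Its image in $H^{n+1}(S^{n+1};\bQ)$ is then nonzero. The class of any lifted bundle has image zero, by Lemma \ref{lem:theta} and because acyclic maps induce isomorphisms on cohomology.

(ii) The maps $K(R) \to K(\bR) \to ko$ and the total Stiefel--Whitney class give a homomorphism
\[
w \colon K(R)^0(\bR P^\infty) \arr 1 + x\bF_2[[x]].
\]
A bundle of perfect $H\bR$-modules over a connected space has a finite Postnikov filtration whose quotients are shifts of flat vector bundles of finite rank. By additivity, $w$ sends the class of any lifted bundle of perfect $R$-modules to a quotient of two polynomials. The subgroup generated by these classes therefore has countable image under $w$.

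On the other hand, let $\xi$ be the class of the double cover, minus $2$, in the reduced stable cohomotopy of $\bR P^\infty$ in degree zero. The corresponding group for $\bR P^{2m}$ is a finite $2$-group. For each $2$-adic integer $a$, the classes $a\xi|_{\bR P^{2m}}$ are thus defined and compatible, and by the Milnor sequence they are the restrictions of a class on $\bR P^\infty$. Its image under the unit map to $K(R)$ has total Stiefel--Whitney class $(1+x)^a$. These power series are pairwise distinct, so the image of $w$ is uncountable.
\end{proof}

\end{document}
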